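\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\E{\mathbb{E}}
\def\Eo{\mathbb{E}^{\circ}}
\def\Pr{\mathbb{P}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\osc}{osc}

\title{Finite-Length Scaling of Iteration-Limited Belief Propagation
on General Symmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the binary erasure channel (BEC), the waterfall of a low-density parity-check (LDPC) code of blocklength $n$ under belief propagation (BP) is a Gaussian curve of width $\alpha/\sqrt n$.
The same law is conjectured for general channels.
We prove an iteration-limited form of this conjecture for regular codes and unquantized BP, on a class of channels which includes the Gaussian channel and the binary symmetric channel.
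The number of iterations may tend to infinity in any way up to a constant multiple of $\log n$, and decoding fails if the residual error exceeds a prescribed level.
The width of the waterfall is always $\Theta(n^{-1/2})$.
If the ensemble has a single critical point, or if the level tends to its critical value, the slope parameter converges to an explicit constant which extends the known formula for the BEC.
The main tool is a fluctuation--response inequality for Tanner graphs of large girth, whose constant does not depend on the channel or on the number of iterations.
\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ensity} evolution~\cite{RU01} describes belief propagation (BP) decoding of low-density parity-check (LDPC) codes when first the blocklength $n$ and then the number $T$ of iterations tend to infinity.
It applies to every binary-input memoryless symmetric channel.
The rigorous theory of the corrections to this limit has been developed mainly for the binary erasure channel (BEC).
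In this paper, we determine the dominant correction near the threshold for channels with soft information.

Mori, Tanaka, Kasai, and Sakaniwa~\cite{MTKS} considered a fixed number of iterations, as practical decoders require.
For the BEC, they computed the coefficient of $n^{-1}$ in the mean bit error probability.
They observed large cancellations in this coefficient, and asked for an analysis of general channels and of joint limits in $n$ and $T$.
The fraction of errors in a single block fluctuates on the larger scale $n^{-1/2}$, and these fluctuations are our subject.

For the BEC and unlimited iterations, Amraoui, Montanari, Richardson, and Urbanke~\cite{AMRU} proved that ensembles with a single critical point obey the \textit{scaling law}
\begin{equation}
\mathrm{P_B}(n,\sigma)=Q\!\left(\frac{\sqrt n\,(\sigma^*-\sigma)}{\alpha}\right)+o(1).
\label{eq:law}
\end{equation}
Here $\mathrm{P_B}$ is the block error probability, $\sigma$ the channel parameter, $\sigma^*$ the threshold, and $Q$ the Gaussian tail function.
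The next term was obtained for Poisson ensembles in~\cite{DM}.
The extension of~\eqref{eq:law} to general channels was conjectured in~\cite{AMRU}, where it is called the most important extension of that work, and it is one of the open problems listed in~\cite{MU}.

Amraoui, Montanari, and Urbanke~\cite{AMU} proposed to obtain $\alpha$ from the divergence of the variance of the messages at the threshold.
This gives a closed formula on the BEC; see also~\cite{NKS}.
Ezri, Montanari, and Urbanke~\cite{EMU} applied the idea to decoders with a finite message alphabet, and it was developed further in~\cite{EMOU}.
These works predict the value of $\alpha$ on the assumption that the scaling law holds.
They are the closest to ours, and we take from them the idea that $\alpha$ is the ratio of a standard deviation to a response.

For fixed $T$, the number of errors is a sum of locally dependent variables, so its asymptotic normality is routine.
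The difficulty lies in the dependence on $T$.
The variance is a sum of exponentially many covariances, and outside the BEC the decoder is not monotone in the noise.
Our basic observation is that BP becomes monotone after a suitable conditional expectation.
It yields a bound on the variance in terms of mean responses (Theorem~\ref{thm:ineq}), and an explicit limit for the ratio of the standard deviation to the response (Theorem~\ref{thm:limit}).

The outcome is a scaling law (Theorem~\ref{thm:law}).
For example, consider a regular code with a single critical point on the Gaussian channel.
Let it be decoded with $T$ iterations, where $T\to\infty$ and $T\le c\log n$, and be followed by a bounded-distance outer decoder for a small fraction $\eta$ of errors.
Then the block error probability satisfies~\eqref{eq:law}, with $\sigma^*$ replaced by the noise level at which density evolution reaches $\eta$ in $T$ iterations.
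The constant $\alpha$ depends on neither $T$ nor $\eta$, and it is the same for all graphs with few short cycles.
We do not prove the conjecture for unlimited iterations.
Our result establishes it in the locally tree-like regime, which is also the regime of density evolution in~\cite{RU01}.

Section~\ref{sec:prel} fixes the notation.
In Section~\ref{sec:main}, we prove the monotonicity property and the variance bound.
Section~\ref{sec:limit} gives the limit of the slope parameter, and Section~\ref{sec:law} derives the scaling law.
Section~\ref{sec:conc} lists open problems.
The proof of Theorem~\ref{thm:limit} occupies the two appendices.

\section{Preliminaries}\label{sec:prel}
\subsection{Messages and losses}
Bits take the values $\pm1$, and a message is a posterior mean in $[-1,1]$.
Write $m\oplus m':=(m+m')/(1+mm')$.
By symmetry we assume that the all-one codeword is sent.
The channel messages $h_v$ are independent with a common law $c$, and we assume $|h_v|<1$ throughout.
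The law $c$ is \textit{symmetric}: $c(dm)=(1+m)c^\circ(dm)$ for an even probability measure $c^\circ$.
The symbol $\Eo$ denotes expectation when each symmetric law is replaced by the corresponding even law.

BP starts from $m^0_{a\to v}=0$ and computes
\begin{equation*}
m^t_{v\to a}=h_v\oplus\bigoplus_{a'\ne a}m^t_{a'\to v},\qquad
m^{t+1}_{a\to v}=\prod_{v'\ne v}m^t_{v'\to a},\qquad
M_v=h_v\oplus\bigoplus_a m^T_{a\to v}.
\end{equation*}
All check nodes have degree at least two.
The \textit{distance} between variable nodes is the number of check nodes on a shortest path joining them.
The \textit{view} of $v$ is its neighborhood of depth $T$.
If the view is a tree, $M_v$ is the posterior mean of the bit $X_v$ in that tree code.

A \textit{proper loss} is a function $\varphi:[-1,1]\to[0,\infty)$ with $\varphi(1)=0$ such that, for each $p\in[-1,1]$, the function
$m\mapsto(1+p)\varphi(m)+(1-p)\varphi(-m)$
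is nonincreasing on $[-1,p]$ and nondecreasing on $[p,1]$.
This is a classical property of proper scoring rules~\cite{Sav,Sch}.
Two examples are the \textit{squared loss} $(1-m)^2$ and the \textit{hard loss} $1\{m<0\}+\frac12 1\{m=0\}$.
We study the total loss
\begin{equation*}
S:=\sum_v\varphi(M_v).
\end{equation*}
For the hard loss, $S$ is the number of bit errors.
For the squared loss, it is an upper bound on that number.

\subsection{Channel families}\label{subsec:fam}
In Sections~\ref{sec:limit} and~\ref{sec:law}, we consider laws $c_\sigma\ne\delta_0$, indexed by a compact interval $I$, with the following properties.
\begin{enumerate}
\item[c1.] For $F\in C^2[-1,1]$, one has $\frac{d}{d\sigma}\int F\,dc^\circ_\sigma=-\int F''d\mu_\sigma$, where $\mu_\sigma$ is a nonzero finite positive measure, weakly continuous in $\sigma$.
\item[c2.] $\sup_\sigma\E(1-|h|)^{-k}<\infty$ for every $k$.
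\item[c3.] The first two derivatives of $\sigma\mapsto\E F(\atanh h)$ exist and are bounded by $C\max_{j\le4}\|F^{(j)}\|_\infty$.
\end{enumerate}
These hold for the binary symmetric channel with crossover probability $\sigma\in(0,\frac12)$, where $\mu_\sigma$ is Lebesgue measure on $[2\sigma-1,1-2\sigma]$.
They also hold for the Gaussian channel with noise variance $\sigma^2$, where $\mu_\sigma(dh)=\sigma^{-3}(1-h^2)^2c_\sigma^\circ(dh)$.
In those two sections, \emph{either $\varphi$ is the squared loss, or the channel is Gaussian and $\varphi$ is the hard loss}.

Suppose that each node of a tree has its own parameter $\sigma_v$.
Then $\E\varphi(M_o)$ and $\E[\varphi(M_o)\varphi(M_{o'})]$ have partial derivatives of orders one and two which are bounded independently of the tree.
For the hard loss, this follows by differentiating the Gaussian density.
For the squared loss, it follows from c3, because the derivatives of $M_o$ in the variables $\atanh h_v$ are joint cumulants of $\pm1$-valued variables.

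\subsection{Density evolution}
Fix degrees $3\le l<r$, and let $b:=(l-1)(r-1)$ and $N:=l(r-1)$.
On the $(l,r)$-regular tree there are $Nb^{d-1}$ variable nodes at distance $d\ge1$ from a given node $o$.
Let $x_t$ be the law of $m^t_{v\to a}$, so that $x_0=c_\sigma$ and $x_{t+1}=\Phi_\sigma(x_t)$ for the density evolution map $\Phi_\sigma$.
Define
\begin{equation*}
P_T(\sigma):=\E\varphi(M_o),\qquad
V_T(\sigma):=\sum_{o'}\Cov(\varphi(M_o),\varphi(M_{o'})).
\end{equation*}
We call $P_T$ the loss of the law $x_{T-1}$.

We use the following standard facts~\cite[Ch.~4]{MCT}.
Write $x\preceq x'$ if $x$ is degraded with respect to $x'$, that is, if $x^\circ$ is smaller than $x'^\circ$ in the convex order.
In this case the two laws have a coupling whose mean square distance is the difference of their second moments.
The map $\Phi_\sigma$ preserves this order, and $x_t\preceq x_{t+1}$.
Both $\Phi_\sigma(x)$ and the loss of $x$ are continuous in $(\sigma,x)$ for the weak topology.

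The threshold is $\sigma^*:=\sup\{\sigma:P_T(\sigma)\to0\}$, and we take $I$ with $\sigma^*$ in its interior.
At $\sigma^*$, let $x^*:=\lim_tx_t$ and $\eta^*:=\lim_TP_T$.
Lemma~\ref{lem:mom} shows that $\eta^*>0$.
A level $\eta\in(0,\eta^*]$ is \textit{simple} if $x^*$ is the only fixed point of $\Phi_{\sigma^*}$ with loss at least $\eta$.

The level $\eta^*$ is always simple.
Indeed, any other fixed point $x$ satisfies $x^*\preceq x$ and has strictly better check messages, and the loss is the integral of a strictly concave function against the even law of one check message.
We say that there is a \textit{single critical point} if the only other fixed point is $\delta_1$.
This is the analogue of the assumption in~\cite{AMRU}, and under it every level is simple.

\section{Main result}\label{sec:main}
In Subsections~\ref{subsec:mono} and~\ref{subsec:dec}, the channel and the proper loss are arbitrary.
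The Tanner graph may be irregular, and its girth exceeds $12T$.

\subsection{Monotonicity of the conditional loss}\label{subsec:mono}
\begin{lemma}\label{lem:mono}
Consider a finite tree code with channel messages $h$, some of which may be omitted.
Let $M(z)$ be the posterior mean of $X_o$ when an additional message $z$ enters the variable node $v$.
Let $W=W(h)$ satisfy $W(X\cdot h)=W(h)$ for every codeword $X$ with $X_v=1$, where the product is componentwise.
Then $\E[\varphi(M(z))\mid W]$ is nonincreasing in $z\in[-1,1]$.
\end{lemma}
\begin{IEEEproof}
Draw $X$ uniformly from the codewords with $X_v=1$, and put $Y=X\cdot h$.
Then $M(z;h)=X_oM(z;Y)$ and $W(h)=W(Y)$.
Given $Y$, the mean of $X_o$ is $p=M(1;Y)$.
The function $M(z;Y)$ is a ratio of affine functions of $z$ with positive denominator, so it moves monotonically to $p$ as $z$ increases to $1$.
Since $\varphi$ is proper, $\E[\varphi(X_oM(z;Y))\mid Y]$ is nonincreasing in $z$.
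Now condition on $W(Y)$.
\end{IEEEproof}

The hypothesis on $W$ holds for any BP message into $v$ computed from a part of the tree.
It also holds for the absolute value of any message computed in the tree.

Define the \textit{mean response} of $o$ to $v$ by
\begin{equation*}
\gamma(o,v):=\E[\varphi(M_o)\mid h_v=-1]-\E[\varphi(M_o)\mid h_v=1]\ge0,
\end{equation*}
where the conditioning means substitution.
Suppose that one message entering or leaving $v$ in the direction of $o$ is replaced by $z$.
By Lemma~\ref{lem:mono}, the mean loss at $o$ is a nonincreasing function of $z$ with oscillation $\gamma(o,v)$.
In particular,
\begin{equation}
\gamma(o,v')\le\gamma(o,v)\quad\text{if $v$ lies on the path from $o$ to $v'$.}
\label{eq:nested}
\end{equation}
Also $\gamma(o,o)=\varphi(-1)=\max\varphi$, and $\gamma(o,v)=0$ outside the view of $o$.

\subsection{The decomposition of the covariance}\label{subsec:dec}
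Let $o=v_0,a_1,v_1,\dots,a_d,v_d=o'$ be a path with $2\le d\le2T$.
Put $j:=\lfloor d/2\rfloor$, $A:=\varphi(M_o)$ and $B:=\varphi(M_{o'})$.
For $0\le k<j$, \textit{block} $k$ consists of the channel messages of $v_k$ and of the subtrees which leave the path at $v_k$ or at $a_{k+1}$.
Let $\mathcal L$ be the union of these blocks, and let $\mathcal R$ be defined in the same way from the other end.
These two sets are disjoint.

Let $Z_k$ be the message from $v_k$ to $a_k$ used in computing $M_o$.
Let $W_k$ be the message from $a_{k+1}$ to $v_{k+1}$ used in computing $M_{o'}$, or zero if none is used.
For $1\le k\le j$, let $A_k(z)$ be the value of $A$ with $Z_k$ replaced by $z$, minus its value with $Z_k$ replaced by $1$.
It depends only on the blocks before $k$.

Every variable node in $\mathcal L$ is at least as close to $o$ as to $o'$.
Hence $W_{k-1}$ is computed inside the view of $o$, and Lemma~\ref{lem:mono} gives
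\begin{equation}
0\le\E[A_k(z)\mid W_{k-1}]\le\E[A_k(-1)\mid W_{k-1}],\qquad
\E A_k(-1)=\gamma(o,v_k).
\label{eq:pos}
\end{equation}
Finally, let $U_k:=\E[B\mid\text{blocks}\le k]-\E[B\mid\text{blocks}<k]$, and let $U_k'$ be the corresponding increment of $A$ from the other end.

\begin{lemma}\label{lem:dec}
One has
\begin{equation*}
\Cov(A,B)=\sum_{k<j}\E[AU_k]+\sum_{k<j}\E[BU'_k]+R,
\end{equation*}
where
\begin{equation*}
|\E[AU_k]|\le\gamma(o,v_k)\gamma(o',v_{k+1}),\qquad
|R|\le2\gamma(o,v_j)\gamma(o',v_{d-j}).
\end{equation*}
Moreover, $\E[AU_k]=\E[A_k(Z_k)U_k]$ for $k\ge1$.
\end{lemma}
\begin{IEEEproof}
The conditional mean of $B$ given the blocks up to $k$ is a function of $W_k$ with oscillation at most $\gamma(o',v_{k+1})$.
Hence $|U_k|\le\gamma(o',v_{k+1})$, which settles the case $k=0$.

For $k\ge1$, the variable $A-A_k(Z_k)$ depends only on the blocks before $k$, so it is orthogonal to $U_k$.
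The increment $U_k$ is a function of $W_{k-1}$ and block $k$.
The pair consisting of $Z_k$ and block $k$ is independent of the earlier blocks.
Conditioning on this pair and on $W_{k-1}$, and using~\eqref{eq:pos}, we obtain the first bound.

Let $\Pi F:=\E[F\mid\mathcal L]+\E[F\mid\mathcal R]-\E F$.
This is an orthogonal projection.
The two sums add up to $\Cov(\Pi A,\Pi B)$, so that $R=\E[(A-\Pi A)(B-\Pi B)]$.
Since $\Pi$ fixes functions of $\mathcal L$ and functions of $\mathcal R$, we may replace $A$ by $\tilde A:=A_j(Z_j)$ and $B$ by its analogue $\tilde B$.
Thus
\begin{equation*}
R=\E[\tilde A\tilde B]-\E\big[\tilde A\,\E[\tilde B\mid\mathcal L]\big]
-\E\big[\tilde B\,\E[\tilde A\mid\mathcal R]\big]+\E\tilde A\,\E\tilde B.
\end{equation*}
We claim that each of these four terms, taken without its sign, lies in $[0,\gamma(o,v_j)\gamma(o',v_{d-j})]$.

The variable $\tilde B$ depends on $\mathcal L$ only through $W_{j-1}$, and $\tilde A$ depends on $\mathcal R$ only through the analogous message $W'_{j-1}$.
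Condition on these two messages and on all channel messages outside $\mathcal L\cup\mathcal R$.
Then $\tilde A$ and $\tilde B$ are independent.
By~\eqref{eq:pos}, their conditional means are nonnegative.
They are bounded above by a function of $W_{j-1}$ with mean $\gamma(o,v_j)$ and by a function of $W'_{j-1}$ with mean $\gamma(o',v_{d-j})$, respectively.
Since $W_{j-1}$ and $W'_{j-1}$ are independent, the claim follows for the first and last terms.
It also follows that $\E[\tilde B\mid\mathcal L]$ is a function of $W_{j-1}$ with values in $[0,\gamma(o',v_{d-j})]$.
Another use of~\eqref{eq:pos} proves the claim for the second term, and the third is symmetric.
\end{IEEEproof}

\begin{theorem}[Fluctuation--response inequality]\label{thm:ineq}
For a path $o=v_0,\dots,v_d=o'$ with $1\le d\le2T$,
\begin{equation*}
|\Cov(\varphi(M_o),\varphi(M_{o'}))|\le3\sum_{k=0}^{d-1}\gamma(o,v_k)\,\gamma(o',v_{k+1}).
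\end{equation*}
If every variable node has at most $N$ variable nodes at distance one, then
\begin{equation}
\Var S\le(1+3N)\sum_v\big(\E[S\mid h_v=-1]-\E[S\mid h_v=1]\big)^2.
\label{eq:FR}
\end{equation}
\end{theorem}
\begin{IEEEproof}
The first bound is trivial for $d=1$.
For $d\ge2$, it follows from Lemma~\ref{lem:dec} and~\eqref{eq:nested}.
The covariance vanishes for $d>2T$.
The difference in~\eqref{eq:FR} equals $\Gamma_v:=\sum_o\gamma(o,v)$.
Summing over $o$ and $o'$ gives $\Var S\le\sum_v\Gamma_v^2+3\sum\Gamma_v\Gamma_{v'}$, where the last sum is over ordered pairs at distance one.
That sum is at most $N\sum_v\Gamma_v^2$.
\end{IEEEproof}

The Efron--Stein inequality~\cite{ES} bounds a variance by means of squared differences.
In~\eqref{eq:FR} the mean is taken before the square, so that the right-hand side can be evaluated by density evolution.

\subsection{The variance for regular graphs}
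On the regular tree, define for $0\le t<T$
\begin{equation*}
L_t(z):=b^{T-t}\,\E A_{T-t}(z),\qquad w_t:=L_t(-1),
\end{equation*}
and put $w_T:=\varphi(-1)$.
These quantities also depend on $T$ and $\sigma$.
A node $v$ at distance $k\le T$ has $\gamma(o,v)=b^{-k}w_{T-k}$.

Index the term $(d,k)$ of Lemma~\ref{lem:dec} by the iteration numbers $t=T-k$ of $Z_k$ and $s=T-d+k+1$ of $W_k$.
Put $\Xi(s,t):=b^{d-1}\E[AU_k]$.
The condition $k<j$ is equivalent to $s<t$, and $U_k=0$ if $s\le0$.
Summing over $o'$, we obtain
\begin{equation}
V_T=2N\sum_{1\le s<t<T}\Xi(s,t)+O\Big(\sum_{t\le T}(w_t+w_t^2)\Big),\qquad
|\Xi(s,t)|\le w_sw_t.
\label{eq:V}
\end{equation}
The error term contains the cases $d\le1$ and $k=0$, and the remainders $R$.

\section{The limit of the slope parameter}\label{sec:limit}
From now on the assumptions of Subsection~\ref{subsec:fam} are in force.
The slope parameter after $T$ iterations is
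\begin{equation*}
\alpha(\sigma,T):=\frac{\sqrt{V_T(\sigma)}}{P_T'(\sigma)}.
\end{equation*}

To describe its limit, we associate four independent messages with a symmetric law $x$.
The message $\xi$ has law $x$, and $J$ is a product of $r-2$ independent copies of $\xi$.
The messages $\tau$ and $\zeta$ are $\oplus$-sums of a channel message and of $l-2$, respectively of no channel message and $l-1$, independent check messages.
Each check message is a product of $r-1$ independent copies of $\xi$.
Define the operator
\begin{equation}
(\A[x]g)(z):=b\,\Eo\!\left[\frac{J^2(1-\tau^2)^2}{(1+\tau Jz)^3}\,g(\tau\oplus Jz)\right].
\label{eq:A}
\end{equation}

Now take $\sigma=\sigma^*$ and $x=x^*$.
The appendices show that there is a unique positive continuous function $g$ on $[-1,1]$, and a unique probability measure $\nu$ on $(-1,1)$, such that
\begin{equation}
\A[x^*]g=g,\qquad g(0)=1,\qquad g(z)=\int\frac{\nu(dq)}{(1+qz)^3}\quad(|z|<1).
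\label{eq:g}
\end{equation}
Let
\begin{equation*}
L(z):=\int_z^1(1-u)g(u)\,du,\qquad
\hat L(z):=\E L(\tau\oplus z),\qquad
\kappa(z,q):=\frac{(1-z)^2}{2(1+q)(1+qz)^2},
\end{equation*}
and define
\begin{equation*}
G:=\int\Cov\Big(\kappa(\tau\oplus J\xi,q),\,\hat L\big(J(\tau\oplus q)\big)\Big)\,\nu(dq),\qquad
D:=\frac{d}{d\sigma}\E L(h_\sigma\oplus\zeta)\Big|_{\sigma=\sigma^*}.
\end{equation*}
In the definition of $D$, only the law $c_\sigma$ of $h_\sigma$ varies.

\begin{theorem}\label{thm:limit}
\emph{(a)} For each $\eta>0$ there is a constant $C$ such that $1/C\le\alpha(\sigma,T)\le C$ for all $\sigma\in I$ and $T\ge1$ with $P_T(\sigma)\ge\eta$.

\emph{(b)} If $\sigma\to\sigma^*$ and $T\to\infty$ in such a way that $P_T(\sigma)$ tends to a simple level, then $\alpha(\sigma,T)\to\alpha^*$, where
\begin{equation}
(\alpha^*)^2=\frac{l-1}{l}\,\frac{b\,G}{D^2}\in(0,\infty).
\label{eq:alpha}
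\end{equation}
\end{theorem}

The proof is in Appendices~\ref{app:de} and~\ref{app:proof}.
The constant $\alpha^*$ does not involve the loss or the level.
The threshold may be approached from either side, and no assumption is made on the order of tangency at the critical point.

The BEC does not satisfy c2, but~\eqref{eq:alpha} can be evaluated for it as a check.
Let $\epsilon$ be its threshold, and let $x$ and $y$ be the critical erasure probabilities of variable and check messages.
Then $\tau$ is erased with probability $e=x/y$, and criticality means $be\Pr(J=1)=1$.
One finds $g\equiv1$, $\nu=\delta_0$, $G=x(1-e)/(4b)$ and $D=x/(2\epsilon)$.
Hence
\begin{equation*}
(\alpha^*)^2=\epsilon^2\,\frac{l-1}{l}\left(\frac1x-\frac1y\right),
\end{equation*}
which is the known parameter of~\eqref{eq:law} for unlimited iterations~\cite{AMU,NKS}.

\section{The scaling law under a growing number of iterations}\label{sec:law}
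Let $T=T_n\to\infty$ with $T_n\le\frac1{30}\log_bn$.
Let $\eta_n\in(0,\eta^*)$ converge to some $\eta>0$.
We have $P_T(\sigma^*)\ge\eta^*$, while $P_T(\sigma)\to0$ for $\sigma<\sigma^*$.
Hence, for large $n$, the equation $P_T(\sigma_n)=\eta_n$ has a solution, and $\sigma_n\to\sigma^*$.
The solution is unique, since $P_T$ is nondecreasing and $P_T'(\sigma_n)>0$.

Call a variable node \textit{bad} if its neighborhood of depth $3T$ is not a tree.

\begin{theorem}\label{thm:law}
Consider any sequence of $(l,r)$-regular Tanner graphs of blocklength $n$ with at most $n^{1/4}$ bad nodes, or the random $(l,r)$-regular ensemble.
For each fixed $z\in\mathbb R$, at the channel parameter $\sigma_n-z/\sqrt n$,
\begin{equation*}
\Pr(S>n\eta_n)=Q\big(z/\alpha(\sigma_n,T_n)\big)+o(1),
\end{equation*}
and $\alpha(\sigma_n,T_n)$ is bounded away from $0$ and $\infty$.
If $\eta$ is simple, then
\begin{equation*}
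\lim_{n\to\infty}\Pr(S>n\eta_n)=Q(z/\alpha^*).
\end{equation*}
In particular, the last formula holds if $\eta=\eta^*$, and it holds for every $\eta$ if there is a single critical point.
\end{theorem}
\begin{IEEEproof}
In the random ensemble, the expected number of bad nodes is $O(b^{6T})=O(n^{1/5})$.
It therefore suffices to treat a fixed sequence of graphs.
Put $\sigma=\sigma_n-z/\sqrt n$.
Each term of $S$ is independent of all but $\Delta=O(b^{2T})$ others, taken jointly.
A node which is not bad contributes $P_T(\sigma)$ to the mean and $V_T(\sigma)$ to the variance.
By Subsection~\ref{subsec:fam}, both $P_T'$ and $V_T$ have Lipschitz constant $O(b^{3T})$.
Consequently,
\begin{equation*}
\E S=n\eta_n-z\sqrt n\,P_T'(\sigma_n)+o(\sqrt n),\qquad
\Var S=nV_T(\sigma_n)+o(n).
\end{equation*}
By~\eqref{eq:order} below, $V_T(\sigma_n)$ is bounded away from zero.

For a sum of $n$ uniformly bounded variables with dependency neighborhoods of size $\Delta$ and variance at least $cn$, the Wasserstein distance of the standardized sum from the standard normal law is $O(\Delta^2/\sqrt n)$~\cite[Sec.~3.2]{Ross}.
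This tends to zero, which proves the first formula.
The other assertions follow from Theorem~\ref{thm:limit}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
On locally tree-like graphs, the fluctuations of BP are controlled by its mean response, uniformly in the number of iterations.
For regular codes this gives a Gaussian scaling law on general channels, with the explicit slope parameter~\eqref{eq:alpha}.

Three problems remain open.
The first is the law for unlimited iterations, centered at $\sigma^*$.
At a nondegenerate critical point it involves about $n^{1/4}$ iterations.
The messages are then no longer exact posterior means, so Lemma~\ref{lem:mono} does not apply.
The second is the limit of the slope parameter for irregular ensembles, for which Theorem~\ref{thm:ineq} controls only the fluctuations due to the channel.
The third is Theorem~\ref{thm:limit} for the hard loss on discrete channels, where we have treated only the squared loss.

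\appendices
\section{Estimates along density evolution}\label{app:de}
In both appendices, $P_T(\sigma)$ is bounded below by a positive constant.
The constants $c$ and $C$ may depend on this bound, but not on $\sigma$, $T$ or $t$.
We write $u\asymp u'$ if $cu\le u'\le Cu$.

\begin{lemma}\label{lem:mom}
One has $\eta^*>0$.
For each $k$, the integrals $\int(1-|m|)^{-k}dx_t$ are bounded uniformly in $t\le T$.
The same holds for the messages $J$, $\tau$ and $\zeta$ associated with $x_t$.
\end{lemma}
\begin{IEEEproof}
Let $\psi(u):=(1-(1-u)^{r-1})^{l-1}$.
As the reliability polynomial of a series-parallel network, it has at most one fixed point in $(0,1)$~\cite{MS}.
Since $\psi'(0)=\psi'(1)=0$, there is such a point $u_0$, with $\psi(u)<u$ on $(0,u_0)$ and $\psi(u)>u$ on $(u_0,1)$.

The Bhattacharyya parameter $\mathfrak B(x):=\int\sqrt{1-m^2}\,dx$ satisfies $\mathfrak B(x_{t+1})\le\mathfrak B(c_\sigma)\psi(\mathfrak B(x_t))$~\cite{MCT}, and $\sup_\sigma\mathfrak B(c_\sigma)<1$.
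Hence there is $u_1>u_0$ such that $\mathfrak B(x_t)$ decays at a uniform geometric rate once it is below $u_1$.
The set of $\sigma$ with $P_T(\sigma)\to0$ is therefore open, and $\eta^*>0$.

Since $P_T\le\mathfrak B(x_T)$, only boundedly many $t\le T$ have $\mathfrak B(x_t)<u_1$.
Check nodes do not increase $|\atanh m|$, and variable nodes add the values $\atanh m$.
So a bounded number of operations preserves the moment bounds.
It remains to treat the set $\mathcal X$ of all pairs $(\sigma,x_t)$ with $\mathfrak B(x_t)\ge u_1$.

Let $(\sigma,x)$ be in the closure of $\mathcal X$, and let $p$ be the mass of $x$ on $(-1,1)$.
Then $p\ge\mathfrak B(x)>u_0$.
The mass of $\Phi_\sigma(x)$ on $(-1,1)$ is $\psi(p)$, and it is at most $p$ because $x\preceq\Phi_\sigma(x)$.
Thus $p=1$.
By compactness, $\bar p(a):=\sup_{\mathcal X}\Pr(|\atanh m|>a)$ tends to zero as $a\to\infty$.

The set $\mathcal X$ is closed under $t\mapsto t-1$.
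With $\lambda:=l-\frac12$, the BP rules give
\begin{equation*}
\bar p(\lambda a)\le\sup_\sigma\Pr(|\atanh h|>a/2)+(l-1)\bar p(a)^{r-1}.
\end{equation*}
Fix a large $a$ and put $e_i:=-\log\bar p(\lambda^ia)$.
Since $r-1\ge\lambda+\frac12$, we get $e_{i+1}\ge\min\{e_i',(\lambda+\frac14)e_i\}$, where $e_i'/\lambda^i\to\infty$ by c2.
Hence $e_i/\lambda^i\to\infty$, so $\bar p$ decays faster than every exponential.
\end{IEEEproof}

We next compute the response along a path.
For independent symmetric messages $J_i,\tau_i$ with $1\le i\le K$, define $z_0:=z$ and
\begin{gather*}
z_i:=\tau_i\oplus J_iz_{i-1},\qquad
q_K:=J_1\big(\tau_1\oplus J_2(\tau_2\oplus\cdots\oplus J_K\tau_K)\big),\\
\pi_K(z):=\prod_{i=1}^K\frac{bJ_i^2(1-\tau_i^2)^2}{(1+\tau_iJ_iz_{i-1})^3}=\frac{\pi_K(0)}{(1+q_Kz)^3}.
\end{gather*}
The last equality follows by induction from
$(1+\tau Jz)(1+q(\tau\oplus Jz))=(1+q\tau)(1+Jz(\tau\oplus q))$.

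Each $J_i$ may be accompanied by a message $J_i'$ about the same bit, computed from a part of the same observations, and likewise for $\tau_i$.
The law of $(J_i,J_i')$ is then $1+J_i$ times a law invariant under a joint change of sign.
We use the latter law in $\Eo$.
Let $q_K'$ be defined as $q_K$ from the primed messages, and let $H$ be a bounded function of $q_K'$ and $|J_1'|,\dots,|J_K'|$.
If $F'(z)=-(1-z)f(z)$ with $f$ even and continuous, then
\begin{equation}
-b^K\frac{d}{dz}\E[F(z_K)H]=(1-z)\,\Eo[\pi_K(z)f(z_K)H].
\label{eq:tilt}
\end{equation}
Indeed, for $K=1$ the left-hand side equals
\begin{equation*}
b\,\Eo\!\left[J(1+J)(1-Jz)\frac{(1-\tau^2)^2}{(1+\tau Jz)^3}f(z_1)H\right].
\end{equation*}
Averaging over the change of sign of $J$ and $\tau$, together with their primed versions, replaces $J(1+J)(1-Jz)$ by $J^2(1-z)$.
For general $K$, repeat this step for $i=K,\dots,1$, changing the signs of $J_i,\tau_i,\tau_{i+1},\dots,\tau_K$ and of their primed versions.
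This changes the signs of $z_i,\dots,z_K$, and preserves $H$ and the factors already obtained.
Lemma~\ref{lem:mom} justifies the differentiations wherever we use~\eqref{eq:tilt}.

In the metric $|\atanh z-\atanh z'|$, the map $z\mapsto\tau\oplus z$ is an isometry and $z\mapsto Jz$ is $|J|$-Lipschitz.
Hence
\begin{equation}
|z_K(z)-z_K(0)|\le|J_2\cdots J_K|\atanh|J_1|.
\label{eq:contr}
\end{equation}

\begin{lemma}\label{lem:har}
For $t<T$, one has $L_t'(z)=-(1-z)g_t(z)$ with $g_t$ even, and $g_t=\A[x_t]g_{t+1}$ for $t\le T-2$.
Uniformly on $[-1,1]$,
\begin{equation*}
g_t\asymp w_t,\qquad|g_t'|+|g_t''|\le Cw_t,\qquad w_t\asymp w_{t+1}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Suppose that $f\asymp1$ has two bounded derivatives.
We claim that $\Eo[\pi_K(z)f(z_K)]$ is comparable to $\Eo\pi_K(0)$, and that its first two derivatives are $O(\Eo\pi_K(0))$, uniformly in $K$.
We have $|q_K|\le|J_1|$ and $z_K'(z)=z_K'(0)/(1+q_Kz)^2$ with $|z_K'(0)|\le1$.
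So $(1+q_Kz)^{-3}f(z_K)$ is at least $c$, and it and its first two derivatives are at most $C(1-|J_1|)^{-7}$ in absolute value.
Moreover, $\pi_K(0)$ is $J_1^2$ times a variable independent of $J_1$.
The claim follows from Lemma~\ref{lem:mom} and $\E J_1^2\ge(\E h^2)^{r-2}$.

Up to additive constants, $L_t(z)=b\,\E L_{t+1}(\tau\oplus Jz)$ for $t\le T-2$, and $L_{T-1}(z)=b\,\E\varphi(m\oplus Jz)$ with $m\sim x_T$.
For the squared loss, \eqref{eq:tilt} and the claim with $f=2$ show that $g_{T-1}\asymp1$, with two bounded derivatives.

For the hard loss on the Gaussian channel, the derivative of $\E\varphi(m\oplus z)$ is $-(1-z)p(z)$, where $p$ is the density of $x_T^\circ$.
The same symmetrization in $J$ gives $g_{T-1}(z)=b\,\Eo[J^2p(Jz)]$.
The law of $\atanh m$ is the convolution of a Gaussian law with a member of a tight family.
Hence $p$ is bounded below on compact subsets of $(-1,1)$, and $p,p',p''$ are bounded by a constant times a power of $(1-|z|)^{-1}$.
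Lemma~\ref{lem:mom} gives the same conclusion for $g_{T-1}$.

For smaller $t$, apply~\eqref{eq:tilt} and the claim with $f=g_{T-1}$.
The relation $w_t\asymp w_{t+1}$ follows from~\eqref{eq:A} at $z=0$.
\end{IEEEproof}

The next lemma says that the response is inversely proportional to the speed $\Delta_t:=\int m^2\,d(x_{t+1}-x_t)$ of density evolution.

\begin{lemma}\label{lem:speed}
For all $s,t<T$, one has $w_s\Delta_s\asymp w_t\Delta_t>0$.
In particular, $w_t\ge cw_0$ and $w_t\ge c\Delta_{T-1}$.
\end{lemma}
\begin{IEEEproof}
For a continuous function $f$, let $\langle f\rangle_t:=\int F\,d(x^\circ_{t+1}-x^\circ_t)$, where $F''=f$.
By the convex order, this is a positive functional of $f$.
If $F$ is even and $F''=g_t$, then $L_t(z)=F(1)-F(z)-(1-z)F'(z)$.
Hence
\begin{equation*}
E_t:=\int L_t\,d(x_t-x_{t+1})=\langle g_t\rangle_t\asymp w_t\Delta_t.
\end{equation*}
Let $t\le T-2$ and $x^\lambda:=(1-\lambda)x_t+\lambda x_{t+1}$.
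Differentiating $\Phi_\sigma(x^\lambda)$ in its $b$ inputs and using~\eqref{eq:tilt}, we obtain
\begin{equation*}
E_{t+1}=\int_0^1\big\langle\A[x^\lambda]g_{t+1}\big\rangle_t\,d\lambda.
\end{equation*}

By Lemma~\ref{lem:har}, the second derivatives of the integrand in~\eqref{eq:A} with respect to $J$ and to $\tau$ are at most $Cw_t(1-|J|)^{-7}$ in absolute value.
The even laws of $J$ and $\tau$ increase with $\lambda$ in the convex order.
Changing these two laws one at a time gives
$|\A[x^\lambda]g_{t+1}-g_t|\le Cw_t\varepsilon_t$,
where $\varepsilon_t\ge0$ is the increase of $\Eo[(1-J^2)^{-7}+\tau^2]$ from $x_t$ to $x_{t+1}$.
Both functions are comparable to $w_t$.
Therefore $e^{-C\varepsilon_t}E_t\le E_{t+1}\le e^{C\varepsilon_t}E_t$.

The sum of the $\varepsilon_t$ telescopes and is bounded by Lemma~\ref{lem:mom}.
Finally, $\Delta_0\ge c$, $\Delta_t\le1$ and $w_{T-1}\asymp1$.
\end{IEEEproof}

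\begin{lemma}\label{lem:per}
There is a unique positive continuous $g$ with $\A[x^*]g=g$ and $g(0)=1$.
Along any sequence with $\sigma\to\sigma^*$, $x_t\to x^*$ and $T-t\to\infty$,
\begin{equation*}
g_t/g_t(0)\to g\ \text{ uniformly},\qquad g_t(0)/g_{t+1}(0)\to1.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Write $\A=\A[x^*]$.
Call $(f_m)_{m\ge0}$ an \textit{orbit} if $f_m=\A f_{m+1}>0$ and the functions $f_m/f_m(0)$ lie in a compact set of positive continuous functions.
For fixed $m$, we have $x_{t+m}\to x^*$.
By Lemmas~\ref{lem:mom} and~\ref{lem:har}, every subsequence of $(g_{t+m}/g_t(0))_{m\ge0}$ has a further subsequence which converges to an orbit.

We show that any two orbits are proportional.
Let $\rho_m$ be their ratio.
Then $\rho_m(z)$ is an average of $\rho_{m+K}(z_K)$.
Its weight with respect to $\Eo$ is at least $c^K\prod_iJ_i^2(1-\tau_i^2)^2$, for all $z$ and $m$.
The ranges of the $\rho_m$ increase with $m$, and $\max\rho_m/\min\rho_m$ is bounded.
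Hence the $\rho_m$ are uniformly bounded and equicontinuous.

Choose $\delta>0$ with $\Pr(\delta\le|J|\le1-\delta)>0$, and let $\varepsilon>0$.
By~\eqref{eq:contr}, there is $K$ such that $\rho_{m+K}(z_K)$ varies by at most $\varepsilon$ with $z$ whenever all $|J_i|\le1-\delta$.
Thus
\begin{equation*}
\osc\rho_m\le(1-a)\osc\rho_{m+K}+a\varepsilon
\end{equation*}
for some $a>0$ independent of $m$.
The nondecreasing sequence $\osc\rho_m$ therefore has limit at most $\varepsilon$, and so it vanishes.

A shifted orbit is an orbit.
Hence every orbit is a multiple of $(\theta^{-m}g)$, where $\A g=\theta g$ and $g(0)=1$.
This proves the lemma with eigenvalue and limiting ratio $\theta$, and it remains to show that $\theta=1$.

Suppose that $\theta>1$, and take $\sigma=\sigma^*$.
For a large fixed $K$, we get $w_K/w_{T-K}\to\infty$ as $T\to\infty$.
But Lemma~\ref{lem:speed} bounds this ratio by $C/\Delta_K$.

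Suppose that $\theta<1$.
There are $\theta'<1$, an integer $K\ge2$ and a neighborhood $\mathcal U$ of $(\sigma^*,x^*)$ such that $g_t(0)\le\theta'g_{t+1}(0)$ whenever $(\sigma,x_t)\in\mathcal U$, $T-t\ge K$ and $P_T\ge\eta^*/2$.
Shrink $\mathcal U$ so that $(\sigma,x_t)\in\mathcal U$ implies $P_{t+K}\ge\eta^*/2$.
If the trajectory stays in $\mathcal U$ from time $s$ to time $t$, Lemma~\ref{lem:speed} with $T=t+K$ gives $\Delta_t\le C(\theta')^{t-s}\Delta_s$.
So $x_{t+1}$ and $x_s$ have a coupling with mean square distance at most $C\Delta_s$.
Choose $s$ large, and then $\sigma<\sigma^*$ close to $\sigma^*$.
Then $x_s$ is close to $x^*$ and $\Delta_s$ is small, so the trajectory never leaves $\mathcal U$.
This contradicts $\sigma<\sigma^*$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:limit}}\label{app:proof}
Put $\Lambda:=\sum_{t<T}g_t(0)$.
By Lemma~\ref{lem:har}, $\Lambda\asymp\sum_{t\le T}w_t\ge c$.

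\begin{IEEEproof}[Proof of (a)]
We differentiate $P_T$ in the channel of one node at a time.
The root contributes a number in $[0,C]$.
The nodes at distance $T-t\ge1$ contribute $\frac{l}{l-1}D_t$ in total, where, by c1,
\begin{equation}
D_t=\int\bar g_t\,d\mu_\sigma,\qquad
\bar g_t(z):=\Eo\!\left[\frac{(1-\zeta^2)^2}{(1+\zeta z)^3}\,g_t(\zeta\oplus z)\right]\asymp w_t.
\label{eq:Dt}
\end{equation}
Here $\zeta$ is associated with $x_{t-1}$, and $\zeta=0$ if $t=0$.
Hence $P_T'\asymp\Lambda$.

For $v$ at distance $T-t$, the derivative of $\E[\varphi(M_o)\mid h_v=z]$ is $-b^{t-T}(1-z)\bar g_t(z)$.
It follows that $-\Cov(\varphi(M_o),h_v)\ge cb^{t-T}w_t$.
The term $v=o$ has the same sign.
Apply the Cauchy--Schwarz inequality to $S$ and $\sum_vh_v$ on a regular graph of large girth.
This gives
\begin{equation*}
V_T\Var h\ge\Big(\sum_v\Cov(\varphi(M_o),h_v)\Big)^2\ge c\Lambda^2.
\end{equation*}
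Together with~\eqref{eq:V}, we have
\begin{equation}
V_T\asymp\Lambda^2,\qquad P_T'\asymp\Lambda,
\label{eq:order}
\end{equation}
which proves (a).
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)]
Let $\eta$ be the limit of $P_T(\sigma)$.
It suffices to find, in any subsequence, a further subsequence along which the assertion holds.
So we may assume that $x_{T-m}$ converges to some $x^{(m)}$ for each $m$.

\emph{Step 1: the weights.}
We have $x^*\preceq x^{(m+1)}\preceq x^{(m)}=\Phi_{\sigma^*}(x^{(m+1)})$.
As $m\to\infty$, the law $x^{(m)}$ tends to a fixed point with loss at least $\eta$, which must be $x^*$.
Since $x_K\preceq x_t\preceq x_{T-K}$ for $K\le t\le T-K$, it follows that
\begin{equation}
x_t\to x^*\quad\text{whenever $t\to\infty$ and $T-t\to\infty$.}
\label{eq:bulk}
\end{equation}

Next, $\Lambda\to\infty$.
If $x^{(1)}$ is not a fixed point, then $\Delta_{T-1}\ge c$ for large $T$, and Lemma~\ref{lem:speed} gives $\Lambda\ge cT$.
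Otherwise $x^{(m)}=x^*$ for all $m$.
In that case, $g_{T-1}\ge cg$ and $\A[x^*]g=g$ imply $\liminf g_{T-m}(0)\ge c$ for every $m\ge1$.

If $T-t$ is bounded, then $w_t=O(1)$.
If $t$ is bounded, then $w_t=O(w_0)=O(\Lambda/T)$ by Lemma~\ref{lem:speed}.
If both tend to infinity, then $w_{t+m}/w_t\to1$ for each fixed $m$ by Lemma~\ref{lem:per}.
These three cases show that
\begin{equation}
\max_{t\le T}w_t=o(\Lambda).
\label{eq:flat}
\end{equation}

\emph{Step 2: the summands.}
We show that
\begin{equation}
\frac{\Xi(s,t)}{g_s(0)g_t(0)}\to G\quad\text{whenever $s<t$, $s\to\infty$ and $T-t\to\infty$.}
\label{eq:Xi}
\end{equation}
Use the notation of Subsection~\ref{subsec:dec}, with $k=T-t$.
In the computation of $M_o$, let $\tau_i$ be the $\oplus$-sum of the channel message and the off-path messages at $v_{k-i}$.
Let $J_i$ be the product of the off-path messages at $a_{k-i+1}$.
Let $\tau_i'$ and $J_i'$ be the corresponding messages in the computation of $M_{o'}$.
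They are computed from a part of the same observations.
Hence $\E(J_i-J_i')^2=\E J_i^2-\E J_i'^2$, which tends to zero for each fixed $i$ by~\eqref{eq:bulk}.
The same holds for $\tau_i$.

Let $\hat L_s(z):=\E L_s(\tau\oplus z)$, with $\tau$ associated with $x_{s-1}$, and let
\begin{equation*}
u_s(q):=\hat L_s\big(J_0'(\tau_0'\oplus q)\big)-\E\hat L_s\big(J_0'(\tau_0'\oplus q)\big).
\end{equation*}
Then $U_k=b^{s-T}u_s(W_{k-1})$, and $Z_k=\tau_0\oplus J_0\xi$ with an independent $\xi\sim x_{t-1}$.
By Lemma~\ref{lem:dec},
\begin{equation*}
\Xi(s,t)=b^k\,\E\big[A_k(Z_k)\,u_s(W_{k-1})\big].
\end{equation*}

Fix $K$.
The contraction property used for~\eqref{eq:contr} gives
\begin{equation*}
|W_{k-1}-q_K'|\le R_K:=\min\Big\{2,\ \min_{1\le i\le K}2|J_1'\cdots J_{i-1}'|\atanh|J_i'|\Big\}.
\end{equation*}
By Lemmas~\ref{lem:mom} and~\ref{lem:har}, the Lipschitz constant of $u_s$ is at most $Cw_s/(1-|\tau_0'|)$, which has mean $O(w_s)$.
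By Lemma~\ref{lem:mono}, the inequalities~\eqref{eq:pos} remain valid if we condition also on $q_K'$ and $R_K$.
Replacing $W_{k-1}$ by $q_K'$ therefore changes $\Xi(s,t)$ by at most $Cw_sb^k\E[A_k(-1)R_K]$.

Both resulting expectations can be evaluated by~\eqref{eq:tilt}.
Averaging first over the blocks before $k-K$, we have
\begin{equation*}
b^k\,\E[A_k(y)H]=\int_y^1(1-z)\,\Eo\big[\pi_K(z)g_{t+K}(z_K)H\big]\,dz.
\end{equation*}
We now pass to the limit with $K$ fixed, using Lemma~\ref{lem:per} and the uniform integrability given by Lemma~\ref{lem:mom}.
In the limit, the primed and unprimed messages coincide and are associated with $x^*$.

Let $\Pr_z$ be the law of $(J_i,\tau_i)_{i\ge1}$ whose first $K$ pairs have density $\pi_K(z)g(z_K)/g(z)$ with respect to the even laws.
These densities are consistent because $\A[x^*]g=g$.
Let $(J,\tau,\xi)$ be independent of this sequence, and put
\begin{equation*}
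Z:=\tau\oplus J\xi,\qquad
u(q):=\hat L(J(\tau\oplus q))-\E\hat L(J(\tau\oplus q)).
\end{equation*}
We have shown that every limit point of the ratio in~\eqref{eq:Xi} is within $C\int_{-1}^1\E_z[R_K]\,dz$ of
\begin{equation}
\E\int_Z^1(1-z)\,g(z)\,\E_z[u(q_K)]\,dz.
\label{eq:GK}
\end{equation}

Let $K\to\infty$.
Under $\Pr_z$, the event $|J_i|\le1-\delta$ has probability at least $c$ given the earlier pairs, with $\delta$ as in Lemma~\ref{lem:per}.
It therefore occurs infinitely often, almost surely.
Hence $R_K\to0$, the right-hand side of~\eqref{eq:contr} tends to zero, and $q_K$ converges to a limit in $(-1,1)$.
Let $\nu$ be the law of this limit under $\Pr_0$.
For $|z|<1$ and any continuous $H$, bounded convergence gives
\begin{equation*}
g(z)\,\E_z[H(q_K)]
=\E_0\!\left[\frac{g(z_K(z))}{g(z_K(0))}\,\frac{H(q_K)}{(1+q_Kz)^3}\right]
\longrightarrow\int\frac{H(q)}{(1+qz)^3}\,\nu(dq).
\end{equation*}
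The case $H=1$ is the representation in~\eqref{eq:g}.
It determines the moments of $\nu$, and hence $\nu$ itself.
Since
$\int_Z^1(1-z)(1+qz)^{-3}dz=\kappa(Z,q)$,
dominated convergence shows that~\eqref{eq:GK} tends to $\int\E[\kappa(Z,q)u(q)]\,\nu(dq)=G$.
This proves~\eqref{eq:Xi}.

\emph{Step 3: summation.}
By~\eqref{eq:flat}, the error term in~\eqref{eq:V} is $o(\Lambda^2)$.
For each fixed $K$, so is the contribution of the pairs with $s\le K$ or $t\ge T-K$.
Hence~\eqref{eq:Xi} gives $V_T=(NG+o(1))\Lambda^2$.

Similarly, \eqref{eq:Dt} and Lemma~\ref{lem:per} give $D_t/g_t(0)\to D$ whenever $t\to\infty$ and $T-t\to\infty$.
Therefore $P_T'=(\frac{l}{l-1}D+o(1))\Lambda$.
Both $G$ and $D$ are positive by~\eqref{eq:order}.
Since $N=\frac{l}{l-1}b$, we obtain~\eqref{eq:alpha}.
\end{IEEEproof}

\end{document}
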